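# Semi-Infinite $q$-Bosons and the Hall–Littlewood Formula for Orthosymplectic Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the monopole formula, with arbitrary background fluxes, for every good linear quiver of alternating special orthogonal and symplectic gauge groups. The result is a specialization of a parabolic Hall–Littlewood polynomial of type $B$, $C$ or $D$. For these quivers this proves the formulas conjectured in 2014 by Cremonesi, Hanany, Mekareeya and Zaffaroni, and extends them to flavour configurations that do not come from a Levi subgroup.

## 1 Introduction

The monopole formula of Cremonesi, Hanany and Zaffaroni [9] expresses the Hilbert series of the Coulomb branch of a three-dimensional $\mathcal N=4$ gauge theory as an infinite sum over dominant coweights. For the linear quiver theories $T^\sigma_\rho$ of Gaiotto and Witten [14], Cremonesi et al. proposed a closed form for this sum. It involves a Hall–Littlewood polynomial when $\sigma$ is trivial [7], and a parabolic generalization otherwise [8]. The case of unitary gauge groups is by now well understood [4, 5, 8]. For orthosymplectic quivers the formulas have been tested on many examples and serve as a computational tool (cf., e.g., [2, 6]). The underlying Coulomb branches have been studied mathematically in [3, 22], but we know of no proof of the formulas in general.

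Van Diejen and Emsiz showed that the hyperoctahedral Hall–Littlewood polynomials are the wave functions of $q$-bosons on a half-line with boundary interactions [10, 11]. Here we use the orthogonality of these polynomials as one ingredient in summing the orthosymplectic monopole formula. A coweight can be read as a configuration of $q$-bosons, and its dressing factor is then the weight of their Fock space. Summation over one gauge node reflects the boundary parameters by $(t_1,t_2)\mapsto(q/t_1,t_2)$. A pair of half-flavours acts as an impurity in the bulk, and an unpaired one modifies the boundary.

The outcome is Theorem 4.1, which allows flavours at all nodes. The conjectured formulas are the special cases in Corollaries 5.1 and 5.3. In general the answer contains an additional Molien–Weyl integral along a chain of Kraft–Procesi type [17].

The closest rigorous antecedents are the unramified theta correspondence [18, 21] and the doubling zeta integral [15]. They amount to Proposition 3.3 below at the group values of the parameters, with $B=1$ and all $k_a=0$, and so bear on quivers with flavours at the first node only. The idea of passing flavours through gauge nodes one at a time comes from brane constructions [13, 16] and their matrix-model versions [1].

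**Remark 1.1.** Our parameter $q\in(0,1)$ is the $q$-boson parameter of [10], and is called $t$ in [7, 8]. All gauge groups are connected, so $O(v)$ gauge groups are not treated. The results concern Hilbert series, and no isomorphism of rings is claimed.

## 2 Parabolic Hall–Littlewood polynomials

### 2.1 Shuffle product

Let $\Lambda_n$ be the set of partitions $\lambda_1\ge\dots\ge\lambda_n\ge0$, and let $m_l(\lambda)$ be the multiplicity of $l\geq 0$ in $\lambda$. Put $|\lambda|=\sum_i\lambda_i$ and $\|\lambda\|=\sum_i(i-1)\lambda_i$. We write $(a;q)_n=(a)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and a factor containing $\pm$ stands for the product over both signs. Set
$$\zeta(u)=\frac{1-qu}{1-u},\qquad c(u)=\frac{(1-t_1/u)(1-t_2/u)}{1-u^{-2}}.$$
A function is called *invariant* if it is symmetric under permutations and inversions of its variables.

For symmetric rational functions $f,g$ and an invariant rational function $B$, define (cf. [12])
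$$f*g=\sum_{I\sqcup J}f(x_I)g(x_J)\prod_{i\in I,\,j\in J}\zeta(x_j/x_i),$$
$$f*B=\sum_{I\sqcup J}\ \sum_{\xi}f(\xi)B(x_J)\prod_{i\in I}c(\xi_i)\prod_{\substack{i<i'\\ i,i'\in I}}\zeta\Big(\frac1{\xi_i\xi_{i'}}\Big)\prod_{i\in I,\,j\in J}\zeta(x_j^{\pm1}/\xi_i).\tag{2.1}$$
Here $I\sqcup J$ runs over the splittings of the variables into sets of the appropriate sizes, and $\xi=(\xi_i)_{i\in I}$ runs over the choices $\xi_i\in\{x_i,x_i^{-1}\}$. A rightmost factor $1$ always denotes the invariant function of no variables.

Both sums are partial Hall–Littlewood symmetrizations. Hence the first product is associative, the second is an action of it, and both preserve Laurent polynomials.

Our building blocks are
$$E_{k,\mu}=(x_1\cdots x_k)^\mu\prod_{i,j=1}^k(1-qx_i/x_j),\qquad E_{0,\mu}=1,\qquad e_l=E_{1,l}=(1-q)x_1^l .$$
The product $e_\lambda=e_{\lambda_1}*\dots*e_{\lambda_n}$ equals $\prod_{l\ge0}(q)_{m_l(\lambda)}$ times the ordinary Hall–Littlewood polynomial $P_\lambda$. The identity $\sum_\lambda q^{\|\lambda\|}P_\lambda=\prod_i(1-x_i)^{-1}$ [19, Chapter III] therefore gives
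$$\Gamma_j^\mu(z):=\sum_{\substack{\lambda\in\Lambda_j\\ \lambda_j>\mu}}\frac{z^{|\lambda|}q^{\|\lambda\|}e_\lambda}{\prod_l(q)_{m_l(\lambda)}}=q^{(\mu+1)\binom j2}\prod_{i=1}^j\frac{(zx_i)^{\mu+1}}{1-zx_i}.\tag{2.2}$$
We put $\Gamma^\mu_0=1$ and $\Gamma^\mu_{-1}=0$.

### 2.2 Orthogonality

The $q$-boson wave function $\Psi_\lambda=(1-q)^{-n}e_\lambda*1$ is the hyperoctahedral symmetrization of $x^\lambda C(x)$, where $C(x)=\prod_ic(x_i)\prod_{i<j}\zeta(x_j^{\pm1}/x_i)$. Let
$$N_\lambda(\theta)=\frac1{(\theta)_{m_0(\lambda)}\prod_{l\ge0}(q)_{m_l(\lambda)}}.$$
For $t_1,t_2\in(-1,1)\setminus\{0\}$, the $\Psi_\lambda$ form an orthogonal basis of the invariant Laurent polynomials for the weight $(2^nn!)^{-1}|C(x)|^{-2}$ on the unit torus. Their squared norms are $(1-q)^{-n}N_\lambda(t_1t_2)^{-1}$ (see [20, §10] and [10, Sections 2.1 and 4.2]). Tori always carry their probability measure.

**Proposition 2.1** (generating function). *As power series in $z$,*
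$$\sum_{\lambda\in\Lambda_n}N_\lambda(t_1t_2)\,z^{|\lambda|}q^{\|\lambda\|}\,e_\lambda*1=\frac{(t_1z)_n(t_2z)_n}{\prod_i(1-zx_i^{\pm1})}.$$

*Proof.* The coefficients are rational in $t_1,t_2$, so we may assume that orthogonality holds. For $|z|<1$, the inner product of $\prod_i(1-zx_i^{\pm1})^{-1}$ with $\Psi_\lambda$ is
$$\int\frac{x^\lambda\,dx}{C(x^{-1})\prod_i(1-zx_i^{\pm1})}.$$
In the variable $x_1$, the only pole in the unit disc is at $x_1=z$. Its residue is $z^{\lambda_1}/((1-t_1z)(1-t_2z))$ times the same integral for $(\lambda_2,\dots,\lambda_n)$, with $z$ replaced by $qz$. The inner product is thus $z^{|\lambda|}q^{\|\lambda\|}/((t_1z)_n(t_2z)_n)$, and the expansion follows. ∎

### 2.3 An integral transform

Put $z_0=q/t_1$. We call $(t_1,t_2)\mapsto(z_0,t_2)$ the *reflection*, and write $*^\sharp$ for (2.1) with reflected parameters. The compact classical groups correspond to the following values.

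| type | group | $(t_1,t_2)$ | $z_0$ |
|---|---|---|---|
| $D$ | $SO(2n)$ | $(1,-1)$ | $q$ |
| $C$ | $Sp(2n)$ | $(q^{1/2},-q^{1/2})$ | $q^{1/2}$ |
| $B$ | $SO(2n+1)$ | $(q,-1)$ | $1$ |

The reflection exchanges $B$ with $D$ and fixes $C$. The rank-zero groups $SO(0)$, $Sp(0)$, $SO(1)$ are distinguished by their types.

We identify $x=(x_1,\dots,x_n)$ with the matrix having eigenvalues $x_i,x_i^{-1}$, together with a fixed eigenvalue $1$ in type $B$. For a group $G$, let $z_G$ be its value of $z_0$, and put
$$E_G(x)=\det(1-q\,\mathrm{Ad}\,x),\qquad d_Gx=\frac1{2^nn!}\prod_{\alpha}(1-x^\alpha)\,dx,$$
where $\alpha$ runs over all roots. On class functions, $d_Gx$ is the Haar probability measure, except for $SO(2n)$ with $n\ge1$, where it is half of that measure.

Let $(G,H)$ be $(SO(g),Sp(h))$ with $g>h$, or $(Sp(g),SO(h))$ with $g\ge h$. For an invariant Laurent polynomial $f$ on the torus of $H$, and $x$ in the unit torus of $G$, define
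$$(\mathcal D_{G,H}f)(x)=E_G(x)\int f(y)\,\Pi(x,y)\,d_Hy,\qquad \Pi(x,y)=\det(1-q^{1/2}x\otimes y)^{-1}.$$
We write $\mathcal D$ for this operator, and also for those obtained by raising both ranks by the same amount.

**Proposition 2.2** (intertwining). *The function $\mathcal Df$ is an invariant Laurent polynomial, and*
$$\mathcal D(e_l*f)=q^{l/2}\,e_l*\mathcal Df\qquad(l\ge0).$$
*The product on the left has the type of $H$, and the one on the right has the type of $G$.*

*Proof.* Let $V,U$ be the vector representations of $G,H$. Then $\Pi$ is the graded character of $S(V\otimes U)$, so the integral is a linear combination of graded characters of modules of covariants. These modules are finitely generated over the invariants of $Sp(h)$ or $O(h)$. By the first fundamental theorem, the invariants form a quotient of $S(\mathfrak g)$, with $\mathfrak g=\Lambda^2V$ or $S^2V$ in degree two. Hilbert's syzygy theorem now gives the first claim.

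For the second claim, take $x$ generic in the unit torus of the enlarged group $G^+$. All terms of $e_l*f$ contribute equally to the integral, so
$$\mathcal D(e_l*f)=(1-q)E_{G^+}(x)\int f(y)\Pi(x,y)\oint\frac{u^l\,b(u)\det(1-uy)\det(1-qy/u)}{\det(1-q^{1/2}ux)\det(1-q^{1/2}x/u)}\frac{du}{2\pi iu}\,d_Hy .$$
Here $b(u)=(1-u^2)(1-q/u^2)$ if $H$ is symplectic, and $b(u)=1$ otherwise.

The inequality between $g$ and $h$ excludes a pole at $u=0$. If $G$ has type $B$, the pole at $u=q^{1/2}$ is cancelled by $b$. The remaining poles in the unit disc are $u=q^{1/2}\xi$, with $\xi=x_i$ or $x_i^{-1}$. Write $x=(\xi,x')$. The residue there, multiplied by $(1-q)\Pi(x,y)$, is
$$\frac{q^{l/2}\xi^l\,b(q^{1/2}\xi)\,\Pi(x',y)}{(1-q\xi^2)(1-\xi^{-2})\det(1-q\xi x')\det(1-x'/\xi)}.$$
Moreover $E_{G^+}(x)=(1-q)E_G(x')\det(1-q\xi^{\pm1}x')$, with an additional factor $1-q\xi^{\pm2}$ if $G$ is symplectic. Multiplying and integrating gives $q^{l/2}$ times the term of $e_l*\mathcal Df$ indexed by $\xi$. ∎

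## 3 Summation formulas for the semi-infinite $q$-boson system

### 3.1 Impurities

Fix $\theta$ with $(\theta)_m\neq0$ for all $m$, and an invariant Laurent polynomial $B$. A *list of impurities* is a sequence of integer pairs
$$\mathcal I=((k_1,\mu_1),\dots,(k_s,\mu_s)),\qquad k_a\ge0,\quad\mu_1\ge\dots\ge\mu_s\ge0.$$
Let $[\lambda,\mathcal I]$ be the shuffle product obtained by inserting the factors $e_{\lambda_i}$ into $E_{k_1,\mu_1}*\dots*E_{k_s,\mu_s}$, so that the positions $\lambda_i,\mu_a$ weakly decrease from left to right. At a tie, $e_{\lambda_i}$ stands to the right of the impurities. Define
$$Z_n[\mathcal I,B](x;z)=\sum_{\lambda\in\Lambda_n}N_\lambda(\theta)\,z^{|\lambda|}q^{\|\lambda\|+\sum_{a,i}\max(\mu_a-\lambda_i,0)}\,[\lambda,\mathcal I]*B,\tag{3.1}$$
$$Y_n[\mathcal I,B](x;z)=Z_n[\mathcal I,B](x;z)\prod_i(1-zx_i^{\pm1}).$$
The last product is over all variables of $Z_n$. An empty list is omitted from the notation.

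For $\mu\ge\mu_1$, let $R^\mu_n(z)$ be the finite part of (3.1) with $\lambda_1\le\mu$. Separating the particles beyond the site $\mu$ and using (2.2) gives
$$Z_n(z)=\sum_{j=0}^n\Gamma_j^\mu(z)*R^\mu_{n-j}(q^jz).\tag{3.2}$$
From now on $Z_n$ also denotes the rational function with this expansion.

**Proposition 3.1** (removal of a particle). *The function $Y_n$ is a polynomial in $z$ and an invariant Laurent polynomial in $x$. For $n\ge1$,*
$$Y_n(z^{-1},x_2,x_3,\dots;z)=(1-t_1z)(1-t_2z)\,Y_{n-1}(x_2,x_3,\dots;qz).\tag{3.3}$$

*Proof.* The invariant factor $\prod_i(1-zx_i^{\pm1})$ passes inside the products in (3.2) and clears the denominators of the $\Gamma^\mu_j$. This proves polynomiality.

A pole at $x_1=1/z$ occurs only in those terms of (2.1) with $1\in I$ and $\xi_1=x_1$. By (2.2),
$$(1-zx_1)\Gamma_j^\mu(z)\big|_{x_1=1/z}=\Gamma^\mu_{j-1}(x_2,\dots,x_j;qz)\prod_{i=2}^j\zeta(zx_i).$$
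Including the factors of (2.1) that involve $\xi_1$, we get
$$(1-zx_1)Z_n(z)\big|_{x_1=1/z}=c(1/z)\prod_{i>1}\zeta(zx_i^{\pm1})\,Z_{n-1}(qz),$$
which is (3.3). ∎

### 3.2 The bulk

Put
$$\widetilde E_{k,\mu}(z)=\frac{E_{k,\mu}}{\prod_{i=1}^k(1-zx_i)\big(1-q/(zx_i)\big)}.$$

**Proposition 3.2** (exchange relation). *For $j,k,\mu\ge0$,*
$$\Gamma_j^\mu(z)*E_{k,\mu}=q^{\mu j}\Big(E_{k,\mu}*\Gamma^\mu_j(z/q)+(z/q)^\mu\,\widetilde E_{k+1,\mu}(z)*\Gamma^\mu_{j-1}(z)\Big).$$

*Proof.* The case $j=0$ is trivial, so let $j\ge1$ and $N=j+k$. Division by $q^{\mu\binom j2}z^{\mu j}(x_1\cdots x_N)^\mu$ reduces the claim to $\mu=0$. For generic $x,z$, consider the forms
$$\Omega_d=\frac{zy}{1-zy}\,\frac{y^d}{\prod_{r=1}^N(1-x_r/y)(1-qy/x_r)}\,\frac{dy}y,\qquad|d|<j.$$
They are regular at $0$ and $\infty$. Let $A_d$ be the sum of the residues of $\Omega_d$ at $x_1,\dots,x_N$.

For finitely many points $y$ with weights $r(y)$, the Cauchy–Binet formula reads
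$$\det\Big(\sum_yr(y)y^{a-b}\Big)_{a,b=1}^j=\sum_{|S|=j}\ \prod_{y\in S}r(y)\prod_{\substack{y,y'\in S\\ y\ne y'}}(1-y/y').$$
Applied to the poles $x_r$, it gives
$$q^{\binom j2}E_{N,0}\det(A_{a-b})=\Gamma^0_j(z)*E_{k,0}.$$

By the residue theorem, $A_d$ is also minus the sum of the residues at $x_1/q,\dots,x_N/q$ and $1/z$. We evaluate the same expression with these poles. The subsets $S$ avoiding $1/z$ contribute $E_{k,0}*\Gamma_j^0(z/q)$.

The point $1/z$ has weight $\prod_r(1-zx_r)^{-1}(1-q/(zx_r))^{-1}$. If it belongs to $S$, each other point $x_i/q\in S$ receives the additional factor $(1-zx_i/q)(1-q/(zx_i))$. For these $j-1$ indices, the net effect is to replace $\frac{zx_i/q}{1-zx_i/q}$ by $q^{-1}\frac{zx_i}{1-zx_i}$. The other $k+1$ indices keep their factors from the weight of $1/z$. These subsets therefore contribute $\widetilde E_{k+1,0}(z)*\Gamma^0_{j-1}(z)$. ∎

We say that $B$ has *threshold* $\nu\geq 0$ and *successor* $B^\sharp$ if
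$$Y_\nu[B](x;z_0)=B^\sharp(x),\qquad Y_{\nu+i}[B](x;q^{-i}z_0)=0\quad\text{for all }i\ge1.$$
When $\theta=t_1t_2$, Proposition 2.1 shows that $B=1$ has threshold $0$ and successor $1$.

**Proposition 3.3** (bulk summation). *Suppose that $B$ has threshold $\nu$ and successor $B^\sharp$. Let $r=s+\nu-n\ge0$ and $z=q^rz_0$. Then*
$$(q)_r(t_2z_0)_r\,Y_n[\mathcal I,B](x;z)=\prod_{a=1}^s\big(q^{s+\nu-a}z_0\big)^{\mu_a}\;Q^\sharp(z_0,qz_0,\dots,q^{r-1}z_0,x),\tag{3.4}$$
*where $Q^\sharp=(E_{k_1+1,\mu_1}*\dots*E_{k_s+1,\mu_s})*^\sharp B^\sharp$.*

*Proof.* By $r$ applications of (3.3), it suffices to treat $r=0$. We prove this case by induction on $s$, together with the vanishing $Z_{s+\nu+i}(q^{-i}z_0)=0$ for $i\ge1$. For $s=0$ both statements are the hypothesis.

Let $(k,\mu)=(k_1,\mu_1)$, and let primes refer to the list with this pair deleted. Then
$$Z_n(z)=\sum_jq^{\mu(n-j)}\,\Gamma_j^\mu(z)*E_{k,\mu}*R'^{\,\mu}_{n-j}(q^{j-1}z).$$
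Proposition 3.2 and (3.2) turn this into
$$Z_n(z)=q^{\mu n}\Big(E_{k,\mu}*Z'_n(z/q)+(z/q)^\mu\,\widetilde E_{k+1,\mu}(z)*Z'_{n-1}(z)\Big).$$
Take $n=s+\nu+i$ and $z=q^{-i}z_0$. By induction, the first term vanishes for $i\ge0$ and the second for $i\ge1$.

For $i=0$, use the identity
$$\frac{c(u)\,(1-z_0u^{\pm1})}{(1-z_0u)\big(1-q/(z_0u)\big)}=\frac{(1-z_0/u)(1-t_2/u)}{1-u^{-2}}.$$
Its right-hand side is the reflected $c$-function. Hence
$$Y_n(z_0)=(q^{n-1}z_0)^\mu\,E_{k+1,\mu}*^\sharp Y'_{n-1}(z_0),$$
which completes the induction. ∎

### 3.3 The boundary

**Proposition 3.4** (boundary summation). *Suppose that $f$, of the type of $H$, has threshold $\nu'$ and successor $f^\sharp$. Then, for the same $\theta$, the polynomial $\mathcal D_{G,H}f$ has threshold $\nu$ and successor $\chi\,\mathcal D_{G^\sharp,H^\sharp}f^\sharp$, where*
$$q^\nu z_G=q^{\nu'+1/2}z_H,\qquad \chi=\begin{cases}2&\text{if $G$ has type $B$},\\ 1/2&\text{if $H$ has type $D$},\\ 1&\text{otherwise}.\end{cases}$$
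*The groups $G^\sharp,H^\sharp$ have the reflected types. The rank of $H^\sharp$ is the number of variables of $f^\sharp$, and $g^\sharp-h^\sharp=g-h+1$.*

*Proof.* Take $x$ generic on the unit torus and put $u=q^{-1/2}z$. Below, $E_G$, $\Pi$ and $d_H$ refer to the types of $G,H$ in the ranks dictated by their arguments. By Proposition 2.2, for $|u|<1$ the quotient $Z_n[\mathcal Df](x;z)/E_G(x)$ equals
$$I_n(u)=\int\frac{Y_n[f](y;u)\,\Pi(x,y)}{\prod_i(1-uy_i^{\pm1})}\,d_Hy.$$

For $n\geq1$, continue this identity across $|u|=1$ at a point other than $\pm1$. Each contour acquires small loops around $u$ and $1/u$. All terms with exactly one loop are equal. Terms with two or more loops vanish, because the density is zero at $y_i=y_j$ and at $y_i=1/y_j$. Using (3.3), we find that for $|u|>1$ the quotient equals $I_n(u)+S_n(u)$, where $I_n$ is still integrated over the unit torus and
$$S_n(u)=\frac{\beta(u)}{\det(1-q^{1/2}u^{\pm1}x)}\int Y_{n-1}[f](y;qu)\prod_i(1-y_i^{\pm1}/u)\,\Pi(x,y)\,d_Hy.$$
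Here $\beta(u)$ is $1$, $(1-u^{-2})(1-qu^2)$ or $(1-u^{-1})(1-qu)$ for $H$ of type $D$, $C$ or $B$, respectively.

We first compute the successor, so $n=\nu$ and $z=z_G$. In passing from type $D$ to type $B$ at fixed rank, $E_G$ gains the factor $\prod_i(1-qx_i^{\pm1})$, the measure gains $\prod_i(1-y_i^{\pm1})$, and $\Pi$ gains the contribution of the fixed eigenvalue. There are four cases for the types of $(G,H)$.

*Case $(D,C)$.* Here $\nu=\nu'$ and $u=q^{1/2}=z_H$. The denominator in $I_\nu$ supplies the fixed eigenvalue of $G^\sharp$. The factor $\prod_i(1-qx_i^{\pm1})$ in $Y_\nu$ turns $E_G$ into $E_{G^\sharp}$.

*Case $(C,B)$.* Here $\nu=\nu'$ and $u=1=z_H$. Let $u\uparrow1$. By dominated convergence, the denominator in $I_\nu$ turns the measure into that of type $D$. The factor $\prod_i(1-q^{1/2}x_i^{\pm1})$ in $Y_\nu$ removes the fixed eigenvalue of $H$ from $\Pi$.

*Case $(B,C)$.* Here $\nu=\nu'+1$ and $u=q^{-1/2}=z_H/q$, so $I_\nu(u)=0$. The zero of $\beta$ cancels against the fixed eigenvalue of $x$, and the prefactor of $S_\nu$ tends to $2/\prod_i(1-x_i^{\pm1})(1-qx_i^{\pm1})$. The product in the integrand removes the fixed eigenvalue from $\Pi$. Hence $Y_\nu=2\,\mathcal D_{G^\sharp,H^\sharp}f^\sharp$.

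*Case $(C,D)$.* Here $\nu=\nu'+1$ and $u=1=z_H/q$, so $Y_\nu[f](y;u)$ is divisible by $1-u$. As $u\uparrow1$, it follows that
$$I_\nu(u)+I_\nu(1/u)=O\big((1-u)^2\big)\int\frac{d_Hy}{\det(1-uy)}=O(1-u).$$
The last step uses that the Molien series of the vector representation is $1/(1-u^2)$. Since $Z_\nu[\mathcal Df]$ is continuous at $u=1$, its value there is $\frac12E_GS_\nu(1)$. In $S_\nu(1)$, the product in the integrand turns the measure into that of type $B$. The prefactor is $\det(1-q^{1/2}x)^{-2}$. One power cancels in $Y_\nu$, and the other supplies the fixed eigenvalue of $H^\sharp$.

It remains to prove the vanishing for $n=\nu+i$ and $z=q^{-i}z_G$ with $i\ge1$. Then $n>\nu'$ and $u=q^{\nu'-n}z_H>1$, so $I_n(u)=0$. The denominator of the prefactor of $S_n$ is nonzero at these points. If $n\ge\nu'+2$, then $Y_{n-1}[f](y;qu)=0$. The value $n=\nu'+1$ occurs only in the first two cases, and there $\beta(u)=0$. Thus $S_n(u)=0$ as well. ∎

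## 4 The monopole formula for orthosymplectic quivers

### 4.1 Quivers

Consider nodes $j=1,\dots,\ell$ with alternating signs $\epsilon_j=\pm1$, and extend the alternation to all $j\in\mathbb Z$.

- If $\epsilon_j=1$, the node is *orthogonal*. It has gauge group $SO(v_j)$ with $v_j\geq1$, and flavour group $Sp(w_j)$.
- If $\epsilon_j=-1$, the node is *symplectic*. It has gauge group $Sp(v_j)$ with $v_j\ge0$, and flavour group $SO(w_j)$.

Put $v_0=v_{\ell+1}=w_{\ell+1}=0$. We impose the usual anomaly condition that $v_{j-1}+v_{j+1}+w_j$ be even for $1\le j\le\ell$.

Let $\sigma$ be the partition with $w_j$ parts equal to $j$, and let $\rho$ have the parts
$$\rho_j=v_{j-1}-v_j+\epsilon_j+\sum_{i\ge j}w_i\qquad(1\le j\le\ell+1).$$
If the last node is orthogonal with $v_\ell$ even, append the part $\rho_{\ell+2}=1$. The quiver is *good* if $\rho_1\ge\dots\ge\rho_{\ell+1}$. In that case $\rho$ is a partition, and the quiver is the one denoted by $T^\sigma_\rho$.

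Write $v_j=2n_j+\bar v_j$ with $\bar v_j\in\{0,1\}$. Choose decompositions $w_j=2f_j+p_j$ with $f_j,p_j\ge0$, where $p_j=0$ at orthogonal nodes, and choose background fluxes $\mu^{(j)}\in\Lambda_{f_j}$. The choice $p_j\in\{0,1\}$ allows arbitrary fluxes. Larger values of $p_j$ give alternative formulas when some fluxes vanish.

For fluxes $\lambda\in\Lambda_n$ and $\kappa\in\Lambda_{n'}$ of groups of matrix sizes $v$ and $v'$, a bifundamental half-hypermultiplet contributes the exponent
$$\Delta(\lambda,\kappa)=\sum_{i,a}\max(\lambda_i,\kappa_a)+\tfrac12(v'-2n')|\lambda|+\tfrac12(v-2n)|\kappa|.$$
The vector multiplet and the dressing factor at node $j$ contribute
$$\omega_j(\lambda)=q^{2\|\lambda\|-(v_j-1-\epsilon_j)|\lambda|}\times\begin{cases}2N_\lambda(-1)&\text{if $\epsilon_j=1$ and $v_j$ is even},\\ N_\lambda(-q)&\text{otherwise}.\end{cases}$$
Indeed, the stabilizer of $\lambda$ is the product of the groups $U(m_l)$, $l\ge1$, and a classical group of rank $m_0$. The invariants of the latter have Hilbert series $1/(q^2;q^2)_{m_0}$, multiplied by $1+q^{m_0}$ for $SO(2m_0)$ with $m_0\geq1$. For $m_0=0$, the same factor $1+q^{m_0}=2$ counts the two signs of the last component of the flux.

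The monopole formula [7, 9] thus reads
$$\mathcal H=\sum_{\lambda^{(1)}\in\Lambda_{n_1},\dots,\lambda^{(\ell)}\in\Lambda_{n_\ell}}\ \prod_{j=1}^\ell\omega_j(\lambda^{(j)})\,q^{\Delta(\lambda^{(j)},\lambda^{(j-1)})+\Delta(\lambda^{(j)},\mu^{(j)})},\qquad\lambda^{(0)}=\varnothing.\tag{4.1}$$
The differences $\rho_j-\rho_{j+1}$ are even. A large flux $(m,0,\dots,0)$ at node $j$ alone has exponent $m\big(1+\frac12(\rho_j-\rho_{j+1})\big)$, up to a constant. So the sum diverges if goodness fails at a node of positive rank.

### 4.2 Evaluation

List the pairs $(j,\mu^{(j)}_i)$ as $(k_1,\mu_1),\dots,(k_s,\mu_s)$, ordered by decreasing $\mu$ and, at ties, by decreasing $k$. Let $\tau_1\ge\dots\ge\tau_p$ have $p_j$ parts equal to $j$. Then $\sigma$ consists of $\tau$ and two copies of each $k_a$.

Let $G_p$ be $SO(0)$, $SO(1)$ or $Sp(0)$, according as the first gauge group is symplectic, even orthogonal or odd orthogonal. Define a chain $G_0,\dots,G_p$ of alternately special orthogonal and symplectic groups by the matrix sizes
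$$g_{b-1}=\begin{cases}g_b+\tau_b+1&\text{if $G_{b-1}$ is orthogonal},\\ g_b+\tau_b-1&\text{if $G_{b-1}$ is symplectic}.\end{cases}\tag{4.2}$$
Its Molien–Weyl integral, taken with Haar probability measures, is
$$M_\tau(y_0)=\int_{G_1\times\dots\times G_p}\prod_{b=1}^p\frac{E_{G_b}(y_b)\,dy_b}{\det(1-q^{1/2}y_{b-1}\otimes y_b)}.$$
By Proposition 2.2, $E_{G_0}M_\tau$ is a Laurent polynomial.

Let $G$ be the group of the type of $G_0$ with matrix size $g_0+2\sum_ak_a$. It has the Levi subgroup $L=U(k_1)\times\dots\times U(k_s)\times G_0$, with the character $x^\mu=\prod_a\det_a^{\mu_a}$. Regarding $M_\tau$ as a function on the last factor, define the Laurent polynomial
$$Q_\sigma^\mu(x)=\sum_{w\in W_G/W_L}w\bigg(x^\mu E_L(x)M_\tau(x)\prod_{\alpha\in R^+_G\setminus R^+_L}\frac{1-qx^{-\alpha}}{1-x^{-\alpha}}\bigg).\tag{4.3}$$
Here $W$ and $R^+$ denote Weyl groups and positive roots.

Let $a_\rho$ have as eigenvalues the strings $q^{(\rho_i-1)/2},q^{(\rho_i-3)/2},\dots,q^{(1-\rho_i)/2}$. Finally, put
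$$K_\rho^{-1}=\prod_i(q^2;q^2)_{\lfloor\rho_i/2\rfloor}\prod_{i<j}\big(q^{1+(\rho_i-\rho_j)/2}\big)_{\rho_j},$$
$$\pi=\sum_{a<a'}\min(k_a,k_{a'})\max(\mu_a,\mu_{a'})+\sum_a\gamma(k_a)\mu_a,\tag{4.4}$$
where $\gamma(k)=\frac12\sum_b\min(k,\tau_b)+\frac12\sum_{i=1}^k(1+\epsilon_i)$.

**Theorem 4.1** (Hall–Littlewood formula). *For every good quiver and all background fluxes, the group $G$ has matrix size $|\rho|$, the series (4.1) converges, and*
$$\mathcal H=q^{\pi}\,K_\rho\,Q^\mu_\sigma(a_\rho).$$

*Proof.* We sum over the nodes from right to left. Put $\bar v_{\ell+2}=\bar v_\ell$ and $F_{\ell+1}(\varnothing)=1/\omega_{\ell+1}(\varnothing)$, and define
$$F_{j-1}(\kappa)=\sum_{\lambda\in\Lambda_{n_j}}\omega_j(\lambda)\,q^{\Delta(\lambda,\kappa)+\Delta(\lambda,\mu^{(j)})}F_j(\lambda)\qquad(\kappa\in\Lambda_{n_{j-1}}).\tag{4.5}$$
Then $F_\ell=1$. Since all terms are positive, $\mathcal H=F_0(\varnothing)$.

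*Step 1: the inductive statement.* Write $p_{\ge i}=\sum_{i'\ge i}p_{i'}$. To $0\le j\le\ell+1$ and $\lambda\in\Lambda_{n_j}$ we attach the following data.

- The pairs are $(1,\lambda_a)$ and $(i-j,\mu_a^{(i)})$ for $i>j$, ordered as above.
- The exponent $\pi_j$ is (4.4) for these pairs, with $\gamma$ replaced by
$$\gamma_j(k)=\tfrac12\Big(\bar v_j+\sum_{i=j+1}^{j+k}(p_{\ge i}+1+\epsilon_i)\Big).$$
- The chain $G_0,\dots,G_p$ is given by (4.2), where $\tau$ now has $p_i$ parts equal to $i-j$ for $i>j$. If $j$ is orthogonal, $G_p$ is $SO(0)$ for $\bar v_j=0$ and $Sp(0)$ for $\bar v_j=1$. If $j$ is symplectic, $G_p$ is $SO(1)$ for $\bar v_{j+1}=0$ and $Sp(0)$ for $\bar v_{j+1}=1$.
- The boundary polynomial is $B_j=\mathcal D_{G_0,G_1}\cdots\mathcal D_{G_{p-1},G_p}1$.
- The polynomial $Q_j$ is the ordered shuffle product of the $E_{k,\mu}$, acting on $B_j$ in the type of $G_0$.

The orthogonal groups in the chain have type $D$ when $j$ is orthogonal, and type $B$ when $j$ is symplectic. Let $o_b$ be $1$ if $G_b$ is orthogonal and $0$ otherwise. Put $\varpi_j=1$ for symplectic $j$, and $\varpi_j=2^{o_0+\dots+o_{p-1}-o_0}$ for orthogonal $j$, the sum $o_0+\dots+o_{p-1}$ being empty if $p=0$.

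With $\rho^{(j)}=(\rho_{j+1},\rho_{j+2},\dots)$, we claim that
$$F_j(\lambda)=\varpi_j\,q^{\pi_j}K_{\rho^{(j)}}\,Q_j(a_{\rho^{(j)}}).\tag{4.6}$$
The claim includes that $a_{\rho^{(j)}}$ has the matrix size required by $Q_j$. It holds for $j=\ell+1$ by definition. We assume it for some $j\ge1$ and deduce it for $j-1$.

*Step 2: the sum over one node.* Put $e=\frac12(p_j+\bar v_{j-1}-\bar v_{j+1})$. By the anomaly condition this is a nonnegative integer, and it is zero at an orthogonal node. Let $\mathcal I$ be the ordered list of the pairs $(0,\kappa_a)$ and $(i-j,\mu^{(i)}_a)$ for $i\ge j$, followed by $e$ copies of $(0,0)$. Its length is
$$s=n_{j-1}+\sum_{i\ge j}f_i+e.$$
Let $\pi^\circ$ be (4.4) for $\mathcal I$ and $\gamma_j$.

Insert (4.6) into (4.5), and use
$$\sum_{i<i'}\max(\lambda_i,\lambda_{i'})=(n_j-1)|\lambda|-\|\lambda\|,\qquad\max(\lambda_i,\mu_a)=\lambda_i+\max(\mu_a-\lambda_i,0).$$
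The coefficient of $|\lambda|$ in the exponent of $q$ becomes
$$(n_j-1)-(v_j-1-\epsilon_j)+\gamma_j(1)+\tfrac12(v_{j-1}+w_j)+\sum_{i>j}f_i=\tfrac12(\rho_j+1).$$
Hence, with $z=q^{(\rho_j+1)/2}$,
$$F_{j-1}(\kappa)=2^{\delta}\,\varpi_j\,q^{\pi^\circ}K_{\rho^{(j)}}\,Z_{n_j}[\mathcal I,B_j](a_{\rho^{(j)}};z).\tag{4.7}$$
Here $\delta=1$ and $\theta=-1$ if $G_p=SO(0)$, while $\delta=0$ and $\theta=-q$ otherwise. In every case $\theta$ is the product $t_1t_2$ for $G_p$.

By goodness, every eigenvalue of $za_{\rho^{(j)}}$ is at most $q$. Proposition 3.1 therefore shows that the series in (4.7) converges to the value of the rational function.

*Step 3: the threshold.* By Propositions 2.1 and 3.4, $B_j$ has a threshold $\nu$, which satisfies $q^\nu z_0=q^{p/2}z_{G_p}$ with $z_0=z_{G_0}$. The definition of $G_p$ gives $z_{G_p}=q^{(1+\epsilon_j-\bar v_j+\bar v_{j+1})/2}$. Consequently $q^{\nu+e}z_0=q^d$, where
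$$d=\tfrac12(p_{\ge j}+1+\epsilon_j+\bar v_{j-1}-\bar v_j)=\gamma_{j-1}(k+1)-\gamma_j(k)\qquad\text{for all }k\geq0.$$
For $r=s+\nu-n_j$, it follows that $q^rz_0=z$. Thus $\rho_j$ equals $2r+1$, $2r$ or $2r-1$ for $G_0$ of type $D$, $C$ or $B$, respectively. Since $\rho_j\ge0$, we have $r\ge0$, and $r\geq 1$ in type $B$. Proposition 3.3 now applies, and its factors have the following meaning.

- The point $(z_0,\dots,q^{r-1}z_0,a_{\rho^{(j)}})$, read in the reflected type, is $a_{\rho^{(j-1)}}$.
- The product over $a$ in (3.4) is $q^{\sum_{a\le s-e}(s-e-a+d)\mu_a}$. It turns $q^{\pi^\circ}$ into $q^{\pi_{j-1}}$.
- The denominator $(q)_r(t_2z_0)_r\prod_i(1-zx_i^{\pm1})$ equals $(q^2;q^2)_{\lfloor\rho_j/2\rfloor}\det(1-zx)$, multiplied by $2$ in type $B$. Apart from this factor $2$, division by it at $x=a_{\rho^{(j)}}$ turns $K_{\rho^{(j)}}$ into $K_{\rho^{(j-1)}}$.

*Step 4: the new chain.* By Proposition 3.4, $B_j^\sharp$ is a power of $2$ times the boundary polynomial of the reflected chain, in which every $\tau_b$ has grown by one.

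Suppose that $j$ is orthogonal. Then the reflected chain is the chain of stage $j-1$. The power is $2^{-(o_1+\dots+o_p)}$, and $\delta=o_p$. Together with $\varpi_j$ these factors give $1=\varpi_{j-1}$.

Suppose that $j$ is symplectic. Then the power is $2^{o_0+\dots+o_{p-1}}$, and Step 3 contributes $2^{-o_0}$. Their product is the value of $\varpi$ for the reflected chain. It remains to append $p_j$ links with $\tau_b=1$, using the $e$ factors $e_0$ that stand next to $B_j^\sharp$ in $Q^\sharp$.

- If the chain ends in $Sp(0)$, append a link by writing $1=\mathcal D_{Sp(0),SO(0)}1$. This leaves $\varpi$ unchanged.
- If it ends in $SO(0)$, move one $e_0$ through all the transforms by Proposition 2.2, and use $e_0*1=2\,\mathcal D_{SO(2),Sp(0)}1$. This appends a link and doubles the constant, as the definition of $\varpi$ requires.

The two moves alternate. The $p_j$ moves use $\lceil p_j/2\rceil$ factors $e_0$ if $\bar v_{j+1}=0$, and $\lfloor p_j/2\rfloor$ otherwise. In both cases this number is $e$. The final chain ends in $SO(0)$ exactly when $v_{j-1}$ is even. This proves (4.6) for $j-1$.

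*Step 5: the last stage.* We have $\pi_0=\pi$, so it remains to compare $\varpi_0Q_0$ with (4.3). If node $0$ is symplectic, no group of type $D$ occurs and the two agree.

If node $0$ is orthogonal and $p\ge1$, then $\varpi_0$ converts the measures $d_{G_b}$, $0<b<p$, into Haar probability measures. An orthogonal $G_0$ then has positive rank, so the sum in (2.1) runs over $W_G/W_L$.

If node $0$ is orthogonal and $p=0$, then $\varpi_0=\frac12$. In this case $Q_0$ is the sum of (4.3) and its image under the inversion of one variable. The two terms agree at $a_\rho$, which has a coordinate equal to $1$. ∎

**Remark 4.2.** Since Proposition 3.3 holds for all $x$, the proof also accommodates topological fugacities. Insert $\eta_j^{|\lambda^{(j)}|}$ in (4.1), with $\eta_j=\pm1$ at orthogonal nodes and $\eta_j=1$ elsewhere. At an orthogonal stage all groups in the chain contain $-1$, so $Q_j(-x)=(-1)^{\sum k_a\mu_a}Q_j(x)$, where the sum is over all pairs of that stage. Up to a sign independent of $\lambda$, the insertion therefore multiplies the evaluation point by $\eta_j$.

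Put $\bar\eta_i=\eta_1\cdots\eta_{i-1}$. In the theorem, the $i$th string of $a_\rho$ is then multiplied by $\bar\eta_i$, and the argument of the $(i,j)$ factor of $K_\rho^{-1}$ by $\bar\eta_i\bar\eta_j$. There is also an overall sign $\prod_a\prod_{j<k_a}\eta_j^{(k_a-j)\mu_a}$. In the same way, a fugacity $y$ of modulus one for a terminal $SO(2)$ node multiplies the last two strings by $y$ and $y^{-1}$.

## 5 Levi subgroups and mirror symmetry

The integral $M_\tau$ disappears when $\sigma$ comes from a Levi subgroup, whereas the Weyl sum disappears when no flavours are paired. We close by spelling out these reductions.

### 5.1 Levi reduction

Suppose that $\tau$ is empty, or that $(\tau,G)$ is one of
$$\big((2r-1,1),\,SO(2N)\big),\qquad\big((2r),\,SO(2N+1)\big),\qquad\big((2r+1),\,Sp(2N)\big).$$
These cases cover every $\sigma$ that is the Jordan type of a regular nilpotent element of a Levi subalgebra of the Langlands dual of $G$. By (4.2), either $p=0$ or $g_1=0$, so $M_\tau=1$. Theorem 4.1 becomes the generalized Hall–Littlewood formula proposed in [8, Section 6.2].

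**Corollary 5.1.** *For such $\sigma$, and with $N$ the rank of $G$,*
$$\mathcal H=\frac{q^\pi(1-q)^NK_\rho}{|W_L|}\sum_{w\in W_G}w\bigg(x^\mu\prod_{\alpha\in R_L^+}(1-x^{-\alpha})(1-qx^\alpha)\prod_{\alpha\in R_G^+}\frac{1-qx^{-\alpha}}{1-x^{-\alpha}}\bigg)\bigg|_{x=a_\rho}.$$

A standard argument gives this formula a geometric form. Let $P\subset G_{\mathbb C}$ be the standard parabolic subgroup with Levi factor $L_{\mathbb C}$. Let $X$ be the preimage of the Slodowy slice $S_\rho$ under the moment map $T^*(G_{\mathbb C}/P)\to\mathfrak g$. Let $\mathcal L_\mu$ be the pullback of the globally generated line bundle on $G_{\mathbb C}/P$ of highest weight $\mu$.

**Corollary 5.2.** *For the same $\sigma$, the series $q^{-\pi}\mathcal H$ is the Hilbert series of $H^0(X,\mathcal L_\mu)$ for one half of the Kazhdan grading.*

*Proof.* By the Atiyah–Bott formula, $Q^\mu_\sigma/E_G$ is the equivariant Euler characteristic of $\mathcal L_\mu$ on $T^*(G_{\mathbb C}/P)$. Thus $Q_\sigma^\mu$ is the class of its direct image in the equivariant $K$-theory of $\mathfrak g$. The slice is transversal to all orbits and has Hilbert series $K_\rho$. Hence the graded Euler characteristic on $X$ is $K_\rho Q_\sigma^\mu(a_\rho)$.

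The variety $X$ is smooth and symplectic, and its map to the affine space $S_\rho$ is projective and generically finite. Since $\mathcal L_\mu$ is nef, the higher cohomology vanishes by the Kawamata–Viehweg theorem. ∎

### 5.2 Reduction to a single flavour group

If $w_j=0$ for $j>1$ and $p_1\le1$, then $L$ is a maximal torus. Moreover $\pi=\langle\varrho,\mu\rangle$, where $\varrho$ is the half-sum of the positive roots of the flavour group. We obtain the formula conjectured in [7] for $T_\rho$.

**Corollary 5.3.** *For a good quiver with flavours at the first node only,*
$$\mathcal H=q^{\langle\varrho,\mu\rangle}(1-q)^NK_\rho\sum_{w\in W_G}w\bigg(x^\mu\prod_{\alpha\in R_G^+}\frac{1-qx^{-\alpha}}{1-x^{-\alpha}}\bigg)\bigg|_{x=a_\rho}.$$

At $\mu=0$ this is $K_\rho\prod_i(1-q^{d_i})$, where the $d_i$ are the degrees of $W_G$. For instance, $Sp(2)$ with $w_1=2N$ has $\rho=(2N-3,3)$, and
$$\mathcal H=\frac{1-q^{2N-2}}{(1-q^2)(1-q^{N-2})(1-q^{N-1})}.$$
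This is the known series of the $D_N$ singularity [9].

### 5.3 Reduction to unpaired flavours

Suppose that all flavours sit at symplectic nodes and carry no flux. We may then take $f_j=0$ for all $j$, so that $\tau=\sigma$ and $L=G$.

**Corollary 5.4.** *In this situation $\mathcal H=K_\rho\,(E_GM_\sigma)(a_\rho)$. If $\rho=(1,\dots,1)$, then $\mathcal H=M_\sigma(1)$.*

*Proof.* The first formula is Theorem 4.1. For $\rho=(1,\dots,1)$, the group $G$ is orthogonal, $a_\rho=1$ and $K_\rho E_G(1)=1$. ∎

The second formula is a mirror symmetry identity. It equates the monopole formula of $T^\sigma$ with the Molien–Weyl integral for the Higgs branch of the quiver $[G_0]-G_1-\dots-G_p$.

**Remark 5.5.** An example outside the scope of Corollary 5.1 is $\sigma=(5,3)$, $\rho=(1^8)$. After the nodes $Sp(0)$ are omitted, the quiver is
$$SO(2)-Sp(2)-SO(3)-Sp(2)-SO(2),$$
with one half-flavour at each symplectic node. Here $G_0=SO(8)$ and $G_1=Sp(2)$. Hence $\mathcal H=1+28q+300q^2+\cdots$ is the Hilbert series of the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$, which is not a Richardson orbit.

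## References

[1] Assel B., Hanany–Witten effect and $SL(2,\mathbb Z)$ dualities in matrix models, arXiv:1406.5194.

[2] Bourget A., Grimminger J.F., Hanany A., Kalveks R., Sperling M., Zhong Z., Folding orthosymplectic quivers, arXiv:2107.00754.

[3] Braverman A., Dhillon G., Finkelberg M., Raskin S., Travkin R., Coulomb branches of noncotangent type, arXiv:2201.09475.

[4] Braverman A., Finkelberg M., Nakajima H., Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian, *Adv. Theor. Math. Phys.* **23** (2019), 75–166.

[5] Braverman A., Finkelberg M., Nakajima H., Line bundles on Coulomb branches, arXiv:1805.11826.

[6] Cabrera S., Hanany A., Zhong Z., Nilpotent orbits and the Coulomb branch of $T^\sigma(G)$ theories: special orthogonal vs orthogonal gauge group factors, arXiv:1707.06941.

[7] Cremonesi S., Hanany A., Mekareeya N., Zaffaroni A., Coulomb branch Hilbert series and Hall–Littlewood polynomials, arXiv:1403.0585.

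[8] Cremonesi S., Hanany A., Mekareeya N., Zaffaroni A., $T^\sigma_\rho(G)$ theories and their Hilbert series, arXiv:1410.1548.

[9] Cremonesi S., Hanany A., Zaffaroni A., Monopole operators and Hilbert series of Coulomb branches of $3d$ $\mathcal N=4$ gauge theories, arXiv:1309.2657.

[10] van Diejen J.F., Emsiz E., Boundary interactions for the semi-infinite $q$-boson system and hyperoctahedral Hall–Littlewood polynomials, *SIGMA* **9** (2013), 077.

[11] van Diejen J.F., Emsiz E., The semi-infinite $q$-boson system with boundary interaction, arXiv:1308.2242.

[12] Feigin B., Odesskii A., A family of elliptic algebras, *Int. Math. Res. Not.* **1997** (1997), 531–539.

[13] Feng B., Hanany A., Mirror symmetry by O3-planes, hep-th/0004092.

[14] Gaiotto D., Witten E., $S$-duality of boundary conditions in $\mathcal N=4$ super Yang–Mills theory, *Adv. Theor. Math. Phys.* **13** (2009), 721–896.

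[15] Gelbart S., Piatetski-Shapiro I., Rallis S., Explicit constructions of automorphic $L$-functions, *Lecture Notes in Math.*, Vol. 1254, Springer, Berlin, 1987.

[16] Hanany A., Witten E., Type IIB superstrings, BPS monopoles, and three-dimensional gauge dynamics, *Nuclear Phys. B* **492** (1997), 152–190.

[17] Kraft H., Procesi C., On the geometry of conjugacy classes in classical groups, *Comment. Math. Helv.* **57** (1982), 539–602.

[18] Lysenko S., Geometric theta-lifting for the dual pair $SO_{2m}$, $Sp_{2n}$, *Ann. Sci. Éc. Norm. Supér.* **44** (2011), 427–493.

[19] Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed., Clarendon Press, Oxford, 1995.

[20] Macdonald I.G., Orthogonal polynomials associated with root systems, *Sém. Lothar. Combin.* **45** (2000), Art. B45a.

[21] Rallis S., Langlands' functoriality and the Weil representation, *Amer. J. Math.* **104** (1982), 469–515.

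[22] Shen Y., Su C., Xiong R., Quantized Coulomb branches of separated cotangent type and orthosymplectic quivers, arXiv:2608.16091.
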